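\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\fra{{\mathfrak a}}
\newcommand\frc{{\mathfrak c}}
\newcommand\fre{{\mathfrak e}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frn{{\mathfrak n}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Real{\operatorname{Re}}
\newcommand\Imag{\operatorname{Im}}

\begin{document}
\title[Solvable Lie algebras with closed $(3,0)$-form]{A short classification of
six dimensional solvable Lie algebras with closed $(3,0)$-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of the 6-dimensional unimodular,
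non-nilpotent, solvable Lie algebras that have a complex structure with non-zero
closed $(3,0)$-form. The list is that of Fino, Otal and Ugarte, together with one
Lie algebra which is missing there and was found by Tolcachier. The proof uses
neither tables of Lie algebras nor computer algebra. Its main step is to adapt the
complex structure to a real Cartan subalgebra by an inner automorphism of the
complexification.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Compact quotients $\Gamma\backslash G$ of Lie groups by lattices supply
many non-K\"ahler complex threefolds with holomorphically trivial canonical bundle.
When both the complex structure and the trivializing section are invariant, they
come from a complex structure with non-zero closed $(3,0)$-form on the Lie algebra
$\frg$ of $G$, and $\frg$ is unimodular by \cite{Mi}. (Non-invariant trivializing
sections also occur \cite{AT,T}, but they are not considered here.) The nilpotent
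Lie algebras of this kind were determined by Salamon \cite{S}, and the non-solvable
ones by Otal and Ugarte \cite{OU}.

The remaining case, where $\frg$ is solvable and not nilpotent, is the subject of
the main theorem of Fino, Otal and Ugarte \cite[Theorem 2.8]{FOU}, which gives a
list $\frg_1,\frg_2^\alpha,\frg_3,\ldots,\frg_9$. Their proof starts from the tables
of solvable Lie algebras of dimension at most six and tests the candidates one by
one, by computer, with Hitchin's stable forms \cite{H}. That theorem is not correct
as printed: Tolcachier \cite{T} found a further Lie algebra, here called
$\frg_{10}$. Using the tables of \cite{SW}, earlier work including \cite{FP}, and
computer algebra, he also checked that nothing else is missing among the
\emph{strongly} unimodular Lie algebras.

In this paper we prove the corrected statement under the original hypotheses, that
is, for all unimodular non-nilpotent solvable Lie algebras (Theorem~\ref{main}). We
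need only Lie's theorem and the textbook properties of Cartan subalgebras.

In Section~\ref{sec-roots} we regard the complex structure as a subalgebra
$\fra=\frg^{1,0}$ of $\frg_\C$ transversal to $\bar\fra$. The key point is
Lemma~\ref{conjugation}: if there is a closed $(3,0)$-form, then \emph{every} image
of $\fra$ under an inner automorphism of $\frg_\C$ is again transversal to its
complex conjugate. We may therefore move $\fra$ into good position with respect to
a real Cartan subalgebra. Working with such subalgebras is classical, see
\cite{Sn,Has}. Lemma~\ref{criterion} is a reformulation of the criterion
\cite[Theorem 3.1]{AT}, and the fact that $\Psi\wedge\bar\Psi$ is not exact, on
which Lemma~\ref{conjugation} rests, was used in \cite[Lemma 2.5]{FOU} to bound the
third Betti number.

In Section~\ref{sec-class} we read off the brackets from the roots. A nilradical of
dimension four gives $\frg_3$ and $\frg_8$ (Proposition~\ref{codim2}). A nilradical
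of dimension five gives a single system of structure equations
(Lemma~\ref{reduced}), which contains all the other cases
(Proposition~\ref{codim1}). Similar equations appear in \cite[Section 3]{FOU},
where they are deduced from the classification. The Appendix gives the explicit
bases that identify our normal forms with the Lie algebras in the list.

\section{Complex structures and root spaces}\label{sec-roots}

\noindent Let $\frg$ be a real unimodular Lie algebra of dimension $6$. Forms are
complex valued, and $d\eta(x,y)=-\eta([x,y])$ for a 1-form $\eta$. Unimodularity
means that every $\ad x$ is traceless or, equivalently, that every exact 6-form is
zero. We call a complex subalgebra $\fra\subset\frg_\C$ \emph{admissible} if $\fra$
is unimodular and $\frg_\C=\fra\oplus\bar\fra$.

\begin{lemma}\label{criterion}
Let $J$ be an almost complex structure on $\frg$ and $\Psi$ a non-zero
$(3,0)$-form. Then $d\Psi=0$ if and only if $\frg^{1,0}$ is an admissible
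subalgebra. In particular, $J$ is integrable in this case.
\end{lemma}

\begin{proof}
Put $\fra=\frg^{1,0}$ and $\Phi=\bar\Psi$, so that $\fra$ is the kernel
$\{x\mid\iota_x\Phi=0\}$ of $\Phi$. A 4-form whose kernel contains $\fra$ is zero,
because $\dim\frg_\C/\fra=3$. Hence $d\Phi=0$ if and only if the Lie derivative
$\mathcal L_x\Phi=\iota_xd\Phi$ vanishes for all $x\in\fra$. Now
$\mathcal L_x\Phi=0$ means that $\ad x$ preserves $\fra$ and is traceless on
$\frg_\C/\fra$. Since $\frg$ is unimodular, the last condition says that $\ad x$ is
traceless on $\fra$.
\end{proof}

By an inner automorphism of $\frg_\C$ we mean a product of maps $\exp(\ad x)$ with
$x\in\frg_\C$. It need not commute with complex conjugation.

\begin{lemma}\label{conjugation}
If $\fra$ is admissible and $\varphi$ is an inner automorphism of $\frg_\C$, then
$\varphi(\fra)$ is admissible.
\end{lemma}

\begin{proof}
Clearly $\varphi(\fra)$ is a unimodular subalgebra of dimension $3$. By
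Lemma~\ref{criterion}, $\fra$ is the kernel of a closed 3-form $\Phi$ with
$\Phi\wedge\bar\Phi\neq0$, and $\varphi(\fra)$ is then the kernel of
$\Phi'=(\varphi^{-1})^*\Phi$. The formula $\mathcal L_x=d\iota_x+\iota_xd$ shows
that inner automorphisms act trivially on cohomology, so $\Phi'-\Phi$ is exact.
Therefore the 6-form $\Phi'\wedge\overline{\Phi'}-\Phi\wedge\bar\Phi$ is exact, and
hence zero. Thus $\Phi'\wedge\overline{\Phi'}\neq0$, which implies
$\varphi(\fra)\cap\overline{\varphi(\fra)}=0$.
\end{proof}

From now on $\frg$ is also solvable and not nilpotent, and $\frn$ denotes its
nilradical. We recall three standard facts.

\begin{enumerate}
\item[(a)] By Lie's theorem, the adjoint representation is triangular in some basis
of $\frg_\C$. Its six diagonal entries are linear forms on $\frg_\C$, the
\emph{roots}. Counted with multiplicity, they do not depend on the basis, they add
up to zero, and they are permuted by $\lambda\mapsto\bar\lambda$, where
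$\bar\lambda(x)=\overline{\lambda(\bar x)}$. Their common kernel is $\frn_\C$, which
contains $[\frg_\C,\frg_\C]$.

\item[(b)] Fix a Cartan subalgebra $\frc$ of $\frg$ \cite[Ch.~VII, \S2]{B}. Then
$\frc_\C$ is a Cartan subalgebra of $\frg_\C$ and $\frg=\frc+\frn$, so the roots are
determined by their restrictions to $\frc_\C$. The generalized weight spaces of
$\frc_\C$ give a decomposition $\frg_\C=\bigoplus_\lambda\frg^\lambda$ indexed by
the roots, with $\frg^0=\frc_\C$, $\overline{\frg^\lambda}=\frg^{\bar\lambda}$ and
$[\frg^\lambda,\frg^{\lambda'}]\subset\frg^{\lambda+\lambda'}$.

\item[(c)] For any $Z\in\frg_\C$, the generalized null space of $\ad Z$ is a
subalgebra that contains a Cartan subalgebra of $\frg_\C$. Any two Cartan
subalgebras of $\frg_\C$ are related by an inner automorphism
\cite[Theorems 15.3 and 16.2]{Hu}.
\end{enumerate}

\begin{lemma}\label{plane}
If $\fra$ is admissible, then $W=\fra\cap\frn_\C$ is abelian of dimension $2$. In
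particular $W\oplus\overline W\subset\frn_\C$, and $\dim\frn$ is $4$ or $5$.
\end{lemma}

\begin{proof}
We have $[\fra,\fra]\subset W$, and $W\neq\fra$ because $\frg$ is not nilpotent.
Suppose that $\dim W\leq1$. The unimodular algebra $\fra$ acts trivially on
$\fra/W$, hence also on $W$. So the restrictions of the roots to $\fra$ are
$0,0,0,\nu_1,\nu_2,\nu_3$, where the $\nu_j$ add up to zero and have common kernel
$W$. It follows that $\dim W=1$ and that any two of the $\nu_j$ are linearly
independent.

Choose $x\in\fra$ such that the numbers $\nu_j(x)$ are distinct and non-zero. Then
$\frg_\C=\fra\oplus L_1\oplus L_2\oplus L_3$, where $\fra$ is the generalized null
space of $\ad x$ and the $L_j$ are its other eigenspaces, all of dimension one. For
$w\in W$, the map $\ad w$ kills $\fra$. It also kills each $L_j$, since it is
nilpotent and commutes with $\ad x$. Thus $W$ is central in $\frg_\C$, and so is
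$\overline W$. But then $\overline W\subset\ker(\ad x)\subset\fra$, contradicting
$\fra\cap\bar\fra=0$.

Hence $\dim W=2$, and $W$ is abelian because it is nilpotent.
\end{proof}

\begin{lemma}\label{adapted}
If $\frg_\C$ has an admissible subalgebra, then it has one of the form
$\fra=\C Z\oplus W$, with $W=\fra\cap\frn_\C$, such that the semisimple part $S$ of
$\ad Z$ acts on each $\frg^\lambda$ as multiplication by $\lambda(Z)$.
\end{lemma}

\begin{proof}
Take any admissible $\fra$ and any $Z\in\fra\setminus W$, and let $E_\nu$ be the
generalized eigenspaces of $\ad Z$. By (c) and Lemma~\ref{conjugation}, after
applying an inner automorphism to $\fra$ and $Z$ we may assume that
$\frc_\C\subset E_0$. The solvable subalgebra $E_0$ contains both $Z$ and $\frc_\C$,
and it preserves each $E_\nu$. By Lie's theorem it acts on $E_\nu$ by triangular
matrices. Their diagonal entries are restrictions of roots $\lambda$, and these
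satisfy $\lambda(Z)=\nu$. Hence
$E_\nu\subset\bigoplus_{\lambda(Z)=\nu}\frg^\lambda$. As the $E_\nu$ span $\frg_\C$,
all these inclusions are equalities.
\end{proof}

Notice that $S$ is a derivation. It preserves $W$, being a polynomial in $\ad Z$,
and it is traceless on $W$ because $\fra$ is unimodular. So $W$ has a basis
$\{u,v\}$ such that, for some $\mu\in\C$,
\begin{equation}\label{uv}
SZ=0,\qquad Su=\mu u,\qquad Sv=-\mu v,\qquad [u,v]=0 .
\end{equation}

\section{The classification}\label{sec-class}

\noindent We describe a Lie algebra by listing $(de^1,\ldots,de^6)$ for a basis of
$\frg^*$, and we write $e^{jk}=e^j\wedge e^k$ and
$\omega^{j\bar k}=\omega^j\wedge\overline{\omega^k}$. The Lie algebras that will
appear are
\begin{equation}\label{list}
\begin{array}{l}
\frg_1=(e^{15},-e^{25},-e^{35},e^{45},0,0),\\[3pt]
\frg_2^{\alpha}=(\alpha e^{15}+e^{25},-e^{15}+\alpha e^{25},
 -\alpha e^{35}+e^{45},-e^{35}-\alpha e^{45},0,0),\ \ \alpha\geq0,\\[3pt]
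\frg_3=\fre(2)\oplus\fre(1,1)=(0,-e^{13},e^{12},0,-e^{46},-e^{45}),\\[3pt]
\frg_4=(e^{23},-e^{36},e^{26},-e^{56},e^{46},0),\\[3pt]
\frg_5=(e^{24}+e^{35},e^{26},e^{36},-e^{46},-e^{56},0),\\[3pt]
\frg_6=(e^{24}+e^{35},-e^{36},e^{26},-e^{56},e^{46},0),\\[3pt]
\frg_7=(e^{24}+e^{35},e^{46},e^{56},-e^{26},-e^{36},0),\\[3pt]
\frg_8=(e^{16}-e^{25},e^{15}+e^{26},-e^{36}+e^{45},-e^{35}-e^{46},0,0),\\[3pt]
\frg_9=(e^{45},e^{15}+e^{36},e^{14}-e^{26}+e^{56},-e^{56},e^{46},0),\\[3pt]
\frg_{10}=(e^{26}+e^{35},-e^{16}+e^{36}+e^{45},e^{46},-e^{36},0,0).
\end{array}
\end{equation}
Up to $\frg_9$ the notation is that of \cite{FOU}. The last one is
$\mathfrak s_{6,147}^0$ of \cite{SW}, written as in \cite[Theorem 2.2]{FP}.

In the next two subsections we assume that $\frg$ has a complex structure with
non-zero closed $(3,0)$-form, and we take $\fra,Z,W,S,u,v,\mu$ as in
Lemma~\ref{adapted} and \eqref{uv}.

\subsection{The case of a four dimensional nilradical}

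\begin{proposition}\label{codim2}
If $\dim\frn=4$, then $\frg$ is isomorphic to $\frg_3$ or $\frg_8$.
\end{proposition}

\begin{proof}
Here $\frn_\C=W\oplus\overline W$, and $Z,\bar Z$ span $\frg_\C$ modulo $\frn_\C$.
Thus a linear form that vanishes on $\frn_\C$, $Z$ and $\bar Z$ is zero. Choose a
basis $y_1,\ldots,y_4$ of $\frn_\C$ with $y_j\in\frg^{\lambda_j}$. The roots are then
$0,0,\lambda_1,\ldots,\lambda_4$.

Acting as a derivation, $S$ kills $u\wedge v$. Hence $u\wedge v$ is a combination of
those $y_j\wedge y_k$ for which $(\lambda_j+\lambda_k)(Z)=0$. The conjugate map
$\bar S$ acts on $\frg^\lambda$ by $\lambda(\bar Z)$, so $\bar u\wedge\bar v$ is a
combination of those for which $(\lambda_j+\lambda_k)(\bar Z)=0$. Since
$u\wedge v\wedge\bar u\wedge\bar v\neq0$, after renumbering we have
$$
(\lambda_1+\lambda_2)(Z)=0=(\lambda_3+\lambda_4)(\bar Z).
$$
But $\lambda_1+\lambda_2=-(\lambda_3+\lambda_4)$, so both sums are zero. The roots
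are therefore $0,0,\pm\lambda,\pm\lambda'$, and $\lambda,\lambda'$ are linearly
independent because their common kernel is $\frn_\C$.

No sum of two non-zero roots is a non-zero root, so $\frn$ is abelian. Also $\frc$
is nilpotent of dimension $2$, hence abelian. Thus $\frg=\frc\ltimes\frn$, where
$\frc$ acts diagonally on $\frn_\C$ by $\pm\lambda,\pm\lambda'$. Conjugation permutes
these roots, which leaves three possibilities.

\smallskip
\noindent$\bullet$ If $\bar\lambda=\pm\lambda'$, then $\Real\lambda$ and
$\Imag\lambda$ are coordinates on $\frc$, and $\frg$ is defined by
$d\omega^1=\omega^1\wedge\lambda$, $d\omega^2=-\omega^2\wedge\lambda$, $d\lambda=0$.
This is $\frg_8$, with $\omega^1=e^1+ie^2$, $\omega^2=e^3+ie^4$ and
$\lambda=e^6+ie^5$.

\smallskip
\noindent$\bullet$ If one of $\lambda,\lambda'$ is real and the other is imaginary,
then $\frg\cong\fre(1,1)\oplus\fre(2)=\frg_3$.

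\smallskip
\noindent$\bullet$ Suppose that both are real or both are imaginary. The difference
of two of the roots $\pm\lambda,\pm\lambda'$ is then real or imaginary, so it cannot
vanish on $Z$: it would vanish on $\bar Z$ too. Hence $S$ has four distinct
eigenvalues on $\frn_\C$, and \eqref{uv} forces $W$ to be
$\frg^\lambda\oplus\frg^{-\lambda}$ or $\frg^{\lambda'}\oplus\frg^{-\lambda'}$. In
both cases $W=\overline W$, a contradiction.
\end{proof}

\subsection{The case of a five dimensional nilradical}

\begin{lemma}\label{reduced}
If $\dim\frn=5$, then $\frg_\C^*$ has a basis
$\{\omega^1,\omega^2,\omega^{\bar1},\omega^{\bar2},\xi,\tau\}$, with $\xi$ and $\tau$
real, such that
\begin{equation}\label{eqs}
\left\{
\begin{array}{l}
d\omega^1=\mu\,\omega^1\wedge\xi,\\[3pt]
d\omega^2=-\mu\,\omega^2\wedge\xi+\epsilon\,\omega^{\bar1}\wedge(\tau+i\xi),\\[3pt]
d\xi=0,\\[3pt]
d\tau=\frac i2\,(a\,\omega^{1\bar1}+b\,\omega^{2\bar2})+\Real(c\,\omega^{1\bar2}),
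\end{array}
\right.
\end{equation}
where $a,b\in\R$ and $\mu,c,\epsilon\in\C$ satisfy
\begin{equation}\label{cond}
\mu\neq0,\qquad a=b=\epsilon=0\ \text{ if }\mu\notin i\R,\qquad
c=0\ \text{ if }\mu\notin\R,\qquad b\,\epsilon=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be a real 1-form with kernel $\frn$, and rescale $Z$ so that $\xi(Z)=1$.
Every root is a multiple of $\xi$, so only the zero root vanishes on $Z$. Hence
$\ker S=\frc_\C$, and $Z=X+iT$ with $X\in\frc$ and $T\in\frc\cap\frn$. Since
$\lambda(Z)=\lambda(\bar Z)$ for every root, $S$ is real. By \eqref{uv}, its
eigenvalues on the basis $Z,\bar Z,u,v,\bar u,\bar v$ of $\frg_\C$ are
$$
0,\quad0,\quad\mu,\quad-\mu,\quad\bar\mu,\quad-\bar\mu,
$$
and $\mu\neq0$ because $\frg$ is not nilpotent. So $\frc=\langle X,T\rangle$ has
dimension $2$ and is abelian. Moreover $V=W\oplus\overline W$ is the sum of the root
spaces with $\lambda\neq0$, so $[\frc,V]\subset V$.

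If the sum of two of the numbers $\pm\mu,\pm\bar\mu$ were again one of them,
comparing real and imaginary parts would give $\Real\mu=\Imag\mu=0$. Therefore
\begin{equation}\label{VV}
[V,V]\subset\frc_\C\cap\frn_\C=\C T .
\end{equation}
Since $ST=0$, we also get $[u,\bar u]=[v,\bar v]=0$ if $\mu\notin i\R$, and
$[u,\bar v]=0$ if $\mu\notin\R$.

It remains to find the action of $\frc$ on $V$. The endomorphisms $P=\ad Z-S$ and
$\bar P=\ad\bar Z-S$ of $V$ are nilpotent and conjugate to each other under complex
conjugation, and they commute with each other and with $S$. As $P$ preserves $W$ and
$\mu\neq-\mu$, it kills $W$. Likewise $\bar P$ kills $\overline W$. We claim that
$$
P\bar v=0,\qquad P\bar u=2i\epsilon\,v,\qquad
\text{with $\epsilon=0$ if $\mu\notin i\R$,}
$$
possibly after interchanging $u$ and $v$, which changes the sign of $\mu$.

If $\mu\notin\R\cup i\R$, the eigenspaces of $S$ in $V$ are lines, and $P=0$.
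Otherwise they are two planes, each spanned by a vector of $W$ and a vector of
$\overline W$. Two non-zero commuting nilpotent endomorphisms of a plane have the
same kernel, and here that kernel would contain both vectors. So on each of the two
planes one of $P,\bar P$ vanishes. If $\mu\in\R$, each plane is stable under
conjugation, and thus $P=0$. If $\mu\in i\R$, the planes
$\langle u,\bar v\rangle$ and $\langle\bar u,v\rangle$ are interchanged by
conjugation, so $P$ vanishes on one of them, say on the first. On the second $P$ is
nilpotent and kills $v$, whence $P\bar u\in\C v$. This proves the claim.

From $\ad X=S+\frac12(P+\bar P)$ and $\ad T=\frac1{2i}(P-\bar P)$ we now obtain
$$
[X,\bar u]=\bar\mu\,\bar u+i\epsilon\,v,\qquad [T,\bar u]=\epsilon\,v,\qquad
[X,v]=-\mu\,v,\qquad [T,v]=0 .
$$
Applying $\ad T$ to $[\bar u,\bar v]=0$ gives $\epsilon\,[v,\bar v]=0$. Together with
\eqref{VV} and $[u,v]=0$, these relations are \eqref{eqs} and \eqref{cond} in the
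basis dual to $\{u,v,\bar u,\bar v,X,T\}$.
\end{proof}

\begin{proposition}\label{codim1}
If $\dim\frn=5$, then $\frg$ is isomorphic to $\frg_1$, $\frg_2^\alpha$
$(\alpha\geq0)$, $\frg_4$, $\frg_5$, $\frg_6$, $\frg_7$, $\frg_9$ or $\frg_{10}$.
\end{proposition}

\begin{proof}
The following changes of basis preserve the form of \eqref{eqs} and \eqref{cond}.
\begin{enumerate}
\item[(i)] Multiplying $\xi$ and $\tau$ by $s\in\R^*$ replaces $\mu$ by $\mu/s$.
\item[(ii)] Multiplying $\omega^j$ by $z_j\in\C^*$ keeps $\mu$ and replaces
$(a,b,c,\epsilon)$ by
$\big(a/|z_1|^2,\,b/|z_2|^2,\,c/(z_1\bar z_2),\,\epsilon z_2/\bar z_1\big)$.
\item[(iii)] Passing from $(\omega^1,\omega^2,\xi)$ to
$(\omega^{\bar1},\omega^{\bar2},-\xi)$ replaces $(\mu,a,b,c,\epsilon)$ by
$(-\bar\mu,-a,-b,\bar c,\bar\epsilon)$.
\item[(iv)] If $c=\epsilon=0$, passing from $(\omega^1,\omega^2,\xi)$ to
$(\omega^2,\omega^1,-\xi)$ keeps $\mu$ and interchanges $a$ and $b$.
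\end{enumerate}
By (i) and (iii) we may assume that $\mu=1$ or $\mu=\alpha+i$ with $\alpha\geq0$.
Then \eqref{cond} and (ii)--(iv) leave the following cases.

\smallskip
\noindent$\bullet$ $\mu=1$, $a=b=\epsilon=0$, and $c=0$ or $1$.

\noindent$\bullet$ $\mu=\alpha+i$ with $\alpha>0$, and $a=b=c=\epsilon=0$.

\noindent$\bullet$ $\mu=i$, $c=\epsilon=0$, and $(a,b)=(0,0)$, $(1,0)$, $(1,1)$ or
$(1,-1)$.

\noindent$\bullet$ $\mu=i$, $b=c=0$, $\epsilon=1$, and $a=-2$ or $0$.

\smallskip
\noindent Table 1 in the Appendix shows that these are, in order, the equations of
$\frg_1$ and $\frg_5$; of $\frg_2^\alpha$ with $\alpha>0$; of $\frg_2^0$, $\frg_4$,
$\frg_6$ and $\frg_7$; and of $\frg_9$ and $\frg_{10}$.
\end{proof}

We can now state and prove the classification.

\begin{theorem}\label{main}
A $6$-dimensional unimodular, non-nilpotent, solvable real Lie algebra has a complex
structure with a non-zero closed $(3,0)$-form if and only if it is isomorphic to one
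of the Lie algebras $\frg_1$, $\frg_2^\alpha$ $(\alpha\geq0)$,
$\frg_3,\ldots,\frg_{10}$ in \eqref{list}.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{plane} and Propositions~\ref{codim2}
and~\ref{codim1}. For the converse, by Lemma~\ref{criterion} it suffices to find on
each Lie algebra three 1-forms $\omega^1,\omega^2,\omega^3$ whose real and imaginary
parts form a basis and such that $\omega^{123}$ is closed.

For the Lie algebras in Table 1, take $\omega^3=\tau+i\xi$. Equations \eqref{eqs}
give $d\omega^{12}=-\epsilon\,\omega^{1\bar1}\wedge\omega^3$ and
$\omega^{12}\wedge d\omega^3=0$, so $d\omega^{123}=0$. For $\frg_8$, take the forms
$\omega^1,\omega^2$ and $\omega^3=\lambda$ in the proof of Proposition~\ref{codim2}.
For $\frg_3$, take
$$
\omega^1=e^2+ie^3+e^5+e^6,\qquad \omega^2=e^2-ie^3+i(e^5-e^6),\qquad
\omega^3=e^4+ie^1 .
$$
Then $d\omega^3=0$, and modulo $\omega^3$ we have
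$d\omega^1\equiv-e^4\wedge\omega^1$ and $d\omega^2\equiv e^4\wedge\omega^2$. Hence
$d\omega^{123}=0$.
\end{proof}

\begin{remark}
The Lie algebra $\frg_{10}$ cannot be omitted. It is the semidirect product
$\R^2\ltimes\R^4$ defined by two commuting traceless endomorphisms, one of which has
eigenvalues $\pm i$, so it satisfies the hypotheses of the theorem. The dimension of
$[\frn,\frn]$ is $0$ for $\frg_1,\frg_2^\alpha,\frg_3,\frg_8$, it is $1$ for
$\frg_4,\ldots,\frg_7$, and it is $3$ for $\frg_9$, whereas it is $2$ for
$\frg_{10}$. By Theorem~\ref{main}, $\frg_{10}$ is the only Lie algebra missing from
\cite[Theorem 2.8]{FOU}, even if strong unimodularity is not assumed.
\end{remark}

\begin{remark}
The inner automorphism used in Lemma~\ref{adapted} need not be real, so it may change
the equivalence class of the complex structure. This is harmless for
Theorem~\ref{main}, which concerns only the Lie algebra. For the classification of
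the complex structures themselves, and for the existence of lattices, see
\cite{FOU,FP}.
\end{remark}

\section{Appendix}

\noindent Each row of Table 1 gives a basis in which the corresponding Lie algebra
of \eqref{list} satisfies \eqref{eqs} with the stated constants.

\medskip
{\small
\begin{center}
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\frg$ & $\mu$ & $(a,b,c,\epsilon)$ & $\omega^1$ & $\omega^2$ & $\xi$ & $\tau$\\
\hline
$\frg_1$ & $1$ & $(0,0,0,0)$ & $e^1+ie^4$ & $e^2+ie^3$ & $e^5$ & $e^6$\\ \hline
$\frg_2^\alpha$ & $\alpha+i$ & $(0,0,0,0)$ & $e^1-ie^2$ & $e^3+ie^4$
 & $e^5$ & $e^6$\\ \hline
$\frg_4$ & $i$ & $(1,0,0,0)$ & $e^2+ie^3$ & $e^4-ie^5$ & $e^6$ & $e^1$\\ \hline
$\frg_5$ & $1$ & $(0,0,1,0)$ & $e^2+ie^3$ & $e^4+ie^5$ & $e^6$ & $e^1$\\ \hline
$\frg_6$ & $i$ & $(1,1,0,0)$ & $e^2-e^5+i(e^3+e^4)$ & $e^2+e^5+i(e^4-e^3)$
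 & $e^6$ & $2e^1$\\ \hline
$\frg_7$ & $i$ & $(1,-1,0,0)$ & $e^2-ie^4$ & $e^3+ie^5$ & $e^6$ & $-e^1$\\ \hline
$\frg_9$ & $i$ & $(-2,0,0,1)$ & $e^4+ie^5$ & $2(e^3-ie^2)+\frac12\omega^1$
 & $e^6$ & $-2e^1$\\ \hline
$\frg_{10}$ & $i$ & $(0,0,0,1)$ & $e^3-ie^4$ & $2(e^1+ie^2)-\frac12\omega^1$
 & $e^6$ & $2e^5$\\ \hline
\end{tabular}

\medskip
{\bf Table 1.} The Lie algebras with five dimensional nilradical.
\end{center}
}
\medskip

The rows are checked by substitution, using
$\frac i2(p+iq)\wedge(p-iq)=p\wedge q$ for real 1-forms $p,q$. The longest check is
the equation for $d\omega^2$ in the last two rows, where both sides are equal to
$$
\begin{array}{ll}
2e^{14}-2e^{26}+\frac32e^{56}+i\big(-2e^{15}-2e^{36}+\frac12e^{46}\big)
 &\text{for }\frg_9,\\[5pt]
2e^{26}+2e^{35}-\frac12e^{46}+i\big(-2e^{16}+\frac32e^{36}+2e^{45}\big)
 &\text{for }\frg_{10}.
\end{array}
$$

\end{document}
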